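\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\title{A Short Proof of Support Optimality\\ for the Cuckooing Adaptive Cuckoo Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\present}{\texttt{present}}

\begin{document}
\maketitle

\begin{abstract}
A filter answers membership queries in little space, at the price of occasional false positives. The Cuckooing Adaptive Cuckoo Filter of Kopelowitz, McCauley, and Porat responds to a false positive by moving the responsible element to its other slot. Their main theorem bounds the expected number of false positives over $n$ queries with support $Q$ by $\epsilon|Q|+O(\epsilon^2|Q|+\log^4 n)$.

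In this paper we give a short proof of the stronger bound $\epsilon|Q|+O(\epsilon^2|Q|+\epsilon)$. A single first-moment count in the cuckoo graph replaces the original amortized analysis.

Our proof applies whenever each table is larger than the stored set by any constant factor above $1$. The original theorem is printed with factor $1$, although its proof uses an estimate for factor $2$. We show separately that the bound is false for factor $1$, so this correction is necessary.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \defn{filter} is a compact summary of a set $S$ of $n$ elements from a universe $U$. It must answer \present{} to every query in $S$. It may also give that answer to a query outside $S$, with probability at most $\epsilon$, and such a query is a \defn{false positive}.

\paragraph{Fixing False Positives.}
A static filter repeats its mistake whenever a false positive is asked again. An adaptive filter instead consults a remote copy of $S$ and changes its state. The Cuckooing ACF of Kopelowitz, McCauley, and Porat~\cite{KMP} does so in a particularly simple way: it is a cuckoo filter~\cite{Fan} that evicts the element responsible for the error. The difficulty in analyzing it is that one eviction leads to others, and these can create new false positives or revive old ones.

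\paragraph{Support Optimality.}
Consider a query sequence chosen independently of the filter's randomness, and let $Q$ be its set of distinct elements. Following~\cite{KMP}, a filter is \defn{support optimal} if it incurs $(1+o(1))\epsilon|Q|$ false positives in expectation, so that repetitions are essentially free. The main theorem of that paper~\cite[Theorem~1]{KMP} states that a Cuckooing ACF with two tables and one slot per bin incurs
\begin{equation}
\label{eq:kmp}
\epsilon|Q|+O(\epsilon^2|Q|+\log^4 n)
\end{equation}
expected false positives over any $n$ such queries.

\subsection{Results}

In Section~\ref{sec:upper} we give a short proof of~\eqref{eq:kmp}, which also reduces the term $\log^4 n$ to $\epsilon$.

The proof in~\cite{KMP} follows the filter as its state changes. Its seven lemmas compare each eviction path with the initial state, set up a potential function, and bound the amortized cost of four kinds of costly queries. This requires a second moment and a conditional expectation of path lengths.

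Our proof uses the connected components of the cuckoo graph, which evictions do not change. In a tree component, fixing a false positive leaves the offending slot \emph{empty}. It stays empty until there is a collision somewhere else in the same component. So a query needs attention only if a cycle or a second possible collision lies in the same component as its own. This is so unlikely that we can afford to count \emph{every} occurrence of such a query as a false positive, and nothing has to be amortized.

\paragraph{The table size.}
One parameter of the original statement has to be corrected. It is printed with $N=n$ slots per table, where $n$ also denotes $|S|$. This is the critical load of cuckoo hashing, whereas the analysis of Pagh and Rodler~\cite{PR} on which it relies needs $N\ge(1+\delta)n$ for a constant $\delta>0$. In particular, the proof of~\cite[Lemma~7]{KMP} bounds the probability of an eviction path of length $j$ by $2^{2-j}$. That is the Pagh--Rodler estimate $2(n/N)^{j-1}$ for $N=2n$.

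We prove the bound for every constant $\delta>0$, which includes $N=2n$, and for up to $N$ queries. We do not prove it for $N=|S|$, because there it is false. Section~\ref{sec:lower} shows that at this load the number of false positives is not even $O(|Q|)$, for supports of size $\Theta(n)$. That section serves only to justify the correction, and the proof of the upper bound does not use it.

\subsection{Related Work}

Mitzenmacher, Pontarelli, and Reviriego~\cite{MPR} introduced Adaptive Cuckoo Filters. Their filters adapt by changing fingerprints, and they left moving an element to another bin as future work. Kopelowitz et al.~\cite{KMP} gave the only earlier analysis of that strategy of which we are aware. We keep their division of false positives into initial and costly ones, with a different definition of costly. The obstruction in Section~\ref{sec:lower} extends their mutually unfixable sets from one element to a path.

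Bender et al.~\cite{Broom}, Lee et al.~\cite{Lee}, and Wen et al.~\cite{Wen} give filters that also withstand adversarial queries. These filters spend a variable number of bits on each element, and their analyses do not cover the Cuckooing ACF.

Our tools are standard in cuckoo hashing. The description of eviction sequences is due to Pagh and Rodler~\cite{PR}. Devroye and Morin~\cite{DM} analyze cuckoo hashing through the components of the cuckoo graph, and Pagh~\cite{Pagh} does so by counting its paths. Drmota and Kutzelnigg~\cite{DK} give precise asymptotics for this graph, and also treat the critical load.

\section{The Cuckooing ACF}
\label{sec:filter}

In this section we recall the data structure in the setting of~\cite[Theorem~1]{KMP}, with $k=2$ tables and $b=1$ slot per bin.

\subsection{Parameters and Internal State}

Each table has $N$ slots, and a slot is either empty or holds a fingerprint of $f=\log 1/\epsilon$ bits. Every $y\in U$ has a fingerprint $h^f(y)$ and \defn{two slots}, namely $h^\ell_0(y)$ in the first table and $h^\ell_1(y)$ in the second. As in~\cite{KMP}, the three hash functions are independent and uniformly random.

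A \defn{configuration} places each $x\in S$ in one of its two slots, with at most one element per slot. A query $q\notin S$ \defn{collides} with $x$ if they have the same fingerprint and $x$ currently occupies a slot of $q$.

\subsection{Operations}

To \defn{move} an element is to take it out of its slot and put it in its other slot. If that slot was occupied, its former occupant is moved next, and so on.

\paragraph{Insert.}
A new element takes one of its slots that is empty, if there is one. Otherwise it takes either of its slots, and the occupant is moved. These choices are arbitrary, but do not depend on hash values of elements outside $S$.

\paragraph{Query.}
The answer to $q$ is \present{} if one of its slots holds its fingerprint. Thus $q\notin S$ is a false positive exactly when it collides with some element.

\paragraph{Fixing false positives.}
When $q$ collides with $x$, the filter moves $x$. We call the resulting sequence of moves a \defn{fix}. If $q$ collides with two elements, they are handled one after the other.

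\paragraph{Rebuilding.}
If an insert or a fix needs more than $L$ moves, the filter draws new hash functions and inserts all of $S$ again, repeating until it succeeds. The \defn{cutoff} $L$ is normally a sufficiently large multiple of $\log N$.

Let $\B$ be the event that one attempt to insert $S$ succeeds. The hash functions of a working filter are uniform conditioned on $\B$, and this conditioning does not affect their values outside $S$. For constant $\delta>0$, the analysis of Pagh and Rodler~\cite{PR} gives
\begin{equation}
\label{eq:build}
\Pr[\B]=1-O(1/N)\qquad\text{if } N\ge(1+\delta)n \text{ and } L\ge 6\log_{1+\delta}N .
\end{equation}
For completeness, Appendix~\ref{sec:build} verifies this standard fact for the insertion rule above. We assume throughout that $N$ is sufficiently large.

\section{Bounding False Positives by the Size of the Support}
\label{sec:upper}

In this section we prove the main theorem.

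\begin{theorem}
\label{thm:main}
Fix $\delta>0$. Let $\F$ be a Cuckooing ACF that stores $n$ elements in two tables of $N\ge(1+\delta)n$ slots each, with fingerprints of $f=\log 1/\epsilon$ bits and cutoff $L\ge6\log_{1+\delta}N$. On any predetermined sequence of at most $N$ queries with support $Q$, the expected number of false positives of $\F$ is at most
\[
\frac nN\,\epsilon|Q|+O(\epsilon^2|Q|+\epsilon),
\]
where the implied constant depends only on $\delta$.
\end{theorem}

Since $n/N<1$, this implies~\eqref{eq:kmp}. We keep the factor $n/N$ because $\epsilon'=(n/N)\epsilon$ is the nominal false positive rate of a single query. For $N=\Theta(n)$ the bound reads $\epsilon'|Q|+O(\epsilon'^2|Q|+\epsilon')$, so~\eqref{eq:kmp} holds in that normalization too. A single query repeated $n$ times costs $O(\epsilon)$ false positives in expectation.

\subsection{Proof of Theorem~\ref{thm:main}}

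Queries to elements of $S$ cause no errors and no moves, so we may assume $Q\cap S=\emptyset$. Let $\lambda=n/N\le 1/(1+\delta)$.

The \defn{cuckoo graph} has the $2N$ slots as vertices, and each $x\in S$ is an edge joining its two slots. Two parallel edges count as a cycle. A \defn{trail} of length $j\ge1$ is a walk $v_0,x_1,v_1,\ldots,x_j,v_j$ whose elements $x_1,\ldots,x_j$ are distinct. We start with the usual description of an eviction sequence.

\begin{lemma}
\label{lem:fix}
A fix, run without a cutoff, stays in one component and terminates, and at least the first half of its moves follow a trail. If the component is a tree, the fix leaves its starting slot empty.
\end{lemma}

\begin{proof}
Say that the $i$th move takes $x_i$ from $v_{i-1}$ to $v_i$. Until a slot repeats, $x_i$ is the original occupant of $v_{i-1}$, so the moves follow a trail. If no slot ever repeats, the whole fix is a trail and $v_0$ is left empty.

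Otherwise, let $v_j=v_i$ with $i<j$ be the first repetition. Then the component has a cycle. The fix ends by pushing $x_i,x_{i-1},\ldots,x_1$ back to their old slots, the last of which is the empty slot $v_0$. It makes $j+i<2j$ moves in all.
\end{proof}

Say that $q$ \defn{matches} $x\in S$ if they have the same fingerprint and at least one slot in common. A query can collide only with elements that it matches. We call $q\in Q$ \defn{costly} if it matches an element whose component contains
\begin{enumerate}[noitemsep]
\item a cycle, or
\item both slots of $q$, or
\item an element matched by another member of $Q$.
\end{enumerate}
This definition depends only on the initial hash functions, and not on the configuration or the order of the queries. Let $F_0\subseteq Q$ be the set of queries that collide with some element in the initial configuration.

\begin{lemma}
\label{lem:cheap}
Suppose that no rebuild occurs during the queries. If $q$ is not costly, then it is a false positive at most once, and only if $q\in F_0$.
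\end{lemma}

\begin{proof}
Let $K$ be any component in which $q$ matches an element. Then $K$ is a tree, it contains just one slot $v$ of $q$, and no other query ever collides in $K$. Hence $K$ is still in its initial configuration when $q$ is first asked. At that time either $q$ has no collision at $v$, or it has one and the fix empties $v$ by Lemma~\ref{lem:fix}. In both cases no member of $Q$ collides in $K$ afterwards, and $K$ never changes again.
\end{proof}

It remains to show that costly queries and rebuilds are rare. Both facts come from one count, which we make without conditioning on $\B$. A \defn{$q$-trail} is a trail whose first element is matched by $q$. For length $j$, there are at most $n^j$ choices of elements, and $2N^{j+1}$ choices of slots alternating between the tables. The elements have the prescribed slots with probability $N^{-2j}$, and $q$ then matches $x_1$ with probability at most $2\epsilon/N$. Thus
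\begin{equation}
\label{eq:count}
\E[\text{number of $q$-trails of length $j$}]\ \le\ n^j\cdot 2N^{j+1}\cdot N^{-2j}\cdot\frac{2\epsilon}{N}\ =\ 4\epsilon\lambda^j .
\end{equation}

\begin{lemma}
\label{lem:costly}
Each $q\in Q$ is costly with probability $O\big((\epsilon+\epsilon^2|Q|)/N\big)$.
\end{lemma}

\begin{proof}
Let $x$ be a matched element that makes $q$ costly. If its component has a cycle, some trail starts with $x$, proceeds to a cycle, and goes around it. If the component is a tree, a trail that starts with $x$ in a suitable direction can end at any of its slots, or with any of its elements. So there is a $q$-trail $v_0,x_1,\ldots,x_j,v_j$ with one of the following properties, each of which changes a factor in~\eqref{eq:count}.
\begin{enumerate}
\item \emph{The slot $v_j$ is one of $v_0,\ldots,v_{j-1}$.} There are at most $j$ choices for $v_j$ instead of $N$.
\item \emph{The two slots of $q$ are $v_j$ and one of $v_0,v_1$.} They lie in different tables, so both are determined, and $2\epsilon/N$ is replaced by $\epsilon/N^2$.
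\item \emph{Some $q'\in Q\setminus\{q\}$ matches $x_j$.} The hash values of $q'$ are independent of those of $S\cup\{q\}$, so we gain a factor of at most $2\epsilon|Q|/N$.
\end{enumerate}
By a union bound, $q$ is costly with probability at most
\[
\sum_{j\ge1}4\epsilon\lambda^j\cdot\frac{j+1+2\epsilon|Q|}{N}=O\!\left(\frac{\epsilon+\epsilon^2|Q|}{N}\right).\qedhere
\]
\end{proof}

Now let $q_1,q_2,\ldots$ be the query sequence. By Lemma~\ref{lem:cheap}, the number of false positives is at most
\[
|F_0|\ +\ \big|\{t: q_t\text{ is costly}\}\big|\ +\ N\cdot\mathbf 1[\text{a rebuild occurs during the queries}].
\]
We bound the expectation of each term. By~\eqref{eq:build}, conditioning on $\B$ at most doubles any probability.
\begin{itemize}
\item Given the hash values of $S$ and the initial configuration, each query collides with each element with probability $\epsilon/N$. So the first term has expectation at most $\lambda\epsilon|Q|$.
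\item There are at most $N$ indices $t$. By Lemma~\ref{lem:costly}, the second term has expectation $O(\epsilon+\epsilon^2|Q|)$.
\item By Lemma~\ref{lem:fix}, the first rebuild requires a $q$-trail of length $\lceil L/2\rceil$ for some $q\in Q$. Since $\lambda^{L/2}\le N^{-3}$, the bound~\eqref{eq:count} shows that the third term has expectation at most $N\cdot2|Q|\cdot4\epsilon N^{-3}\le8\epsilon/N$.
\end{itemize}
Adding these bounds proves Theorem~\ref{thm:main}.\qed

\section{A Lower Bound at the Critical Load}
\label{sec:lower}

The series in Lemma~\ref{lem:costly} diverges when $N=n$. In this section we show that~\eqref{eq:kmp} itself fails there.

\begin{theorem}
\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Fix integers $f,R\ge1$ and let $\epsilon=2^{-f}$. Let $\F$ store $n$ elements in two tables of $N=n$ slots, with any cutoff $L$ that tends to infinity with $n$. Consider the query sequence that makes $2R$ passes over a set $Q$ of $\lfloor n/(2R)\rfloor$ elements outside $S$. For all large $n$, its expected number of false positives is at least $c\,\epsilon^2\sqrt R\,|Q|$.
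\end{theorem}

This sequence has at most $n$ queries, and $|Q|=\Theta(n)$. Whatever the constant in~\eqref{eq:kmp}, a large enough $R$ therefore violates it.

\subsection{Proof of Theorem~\ref{thm:lower}}

The idea is that many components now have no configuration that avoids all of $Q$. The filter either errs on these components in every pass, or rebuilds and forgets its earlier fixes.

We use two standard facts. The first is McDiarmid's inequality~\cite{McD}. If a function of $M$ independent variables changes by at most $d$ when one variable changes, then it falls $t$ or more below its mean with probability at most $\exp(-2t^2/(Md^2))$.

The second is that, for fixed $s$, the expected number of tree components with $s$ slots is $(1+o(1))\tau_s n$, where
\[
\tau_s=2s^{s-2}e^{-s}/s!=\Theta(s^{-5/2}).
\]
Indeed, Cayley's formula gives $(1+o(1))\,2s^{s-2}n^s/s!$ possible trees on $s$ slots, and each is a component with probability $(1+o(1))\,n^{s-1}n^{-2(s-1)}e^{-s}$. The classical identities $\sum_s s^{s-1}e^{-s}/s!=1$ and $\sum_s s^{s-2}e^{-s}/s!=1/2$ (see~\cite{JKLP}) give $\sum_s(s-1)\tau_s=1$.

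Since~\eqref{eq:build} no longer applies, we first limit the effect of conditioning on $\B$.

\begin{lemma}
\label{lem:critbuild}
$\Pr[\B]=e^{-o(n)}$.
\end{lemma}

\begin{proof}
Fix $0<\eta\le1/12$, and choose $s_0\ge2$ with $\sum_{s\le s_0}(s-1)\tau_s>1-\eta/4$. Call an element \emph{exceptional} unless its component is a tree with at most $s_0$ slots. By Markov's inequality, at most $\eta n$ elements are exceptional with probability at least $3/4$. Each table has $(1+o(1))n/e$ isolated slots in expectation, and so at least $n/3$ with probability $1-o(1)$ by McDiarmid's inequality. All of this holds together with probability at least $1/2$.

Now select each element independently with probability $\eta$, and redraw the slots of the selected elements. The new graph is again uniform. Suppose the old graph is as above. With probability at least $\eta^{\eta n}(1-\eta)^n$, exactly the exceptional elements are selected. They then land on distinct, formerly isolated slots with probability at least $16^{-\eta n}$, since each redrawn slot has at least $n/3-\eta n\ge n/4$ such choices.

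In that case the new graph is a forest of trees with at most $s_0$ slots, so every insert needs at most $s_0\le L$ moves. Hence $\Pr[\B]\ge\frac12\big((\eta/16)^\eta(1-\eta)\big)^n$ for large $n$. The base tends to $1$ as $\eta\to0$.
\end{proof}

Say that $q$ matches $x$ \defn{at} $v$ if they have the same fingerprint and share the slot $v$. A component is \defn{blocked} if it contains a path $v_0,x_1,\ldots,x_j,v_j$ such that some query in $Q$ matches $x_1$ at $v_0$, and some query in $Q$ matches $x_j$ at $v_j$. The $j$ elements of the path do not fit in its $j-1$ inner slots. So in every configuration $x_1$ occupies $v_0$ or $x_j$ occupies $v_j$, and some member of $Q$ collides in the component.

\begin{lemma}
\label{lem:blocked}
Let $Z$ be the number of blocked components. There is an absolute constant $0<a\le1/3$ such that $z=a\epsilon^2n/R^{3/2}$ satisfies $\Pr[Z<z\mid\B]=e^{-\Omega(n)}$.
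\end{lemma}

\begin{proof}
We first work without conditioning on $\B$. Split $Q$ into two parts of size at least $n/(5R)$. Fix the hash values of $S$, and consider a tree component with at least $4R$ slots. It contains disjoint sets $A,A'$ of $R$ slots each, all in one table.

Some query in the first part has a slot in $A$ with probability at least $1-e^{-1/5}>1/6$. Independently, the same holds for the second part and $A'$. Choose one such query from each part, and take the path between these two slots. With probability $\epsilon^2$, each of the two queries has the fingerprint of the element at its end of the path. So the component is blocked with probability at least $\epsilon^2/36$, and for a suitable $a$,
\[
\E[Z]\ \ge\ (1-o(1))\,\frac{\epsilon^2n}{36}\sum_{s=4R}^{8R}\tau_s\ \ge\ 2z .
\]

Adding or deleting one element of $S$ changes $Z$ by at most $1$, and adding or deleting one query changes it by at most $2$. So redrawing the hash values of one of these at most $2n$ keys changes $Z$ by at most $4$. McDiarmid's inequality gives $\Pr[Z<z]=e^{-\Omega(n)}$. Dividing by $\Pr[\B]$ and applying Lemma~\ref{lem:critbuild} finishes the proof.
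\end{proof}

There are $O(n)$ successful builds, each with new hash functions. By Lemma~\ref{lem:blocked}, with probability $1-o(1)$ all of them have $Z\ge z$.

Call an occurrence of a query \defn{fresh} if that element has not been asked since the latest build. Its current hash values are then independent of the past. One table is at least half full, so a fresh occurrence is a false positive with probability at least $\epsilon/2$. If $X$ counts false positives and $Y$ counts fresh occurrences, it follows that $\E[X]\ge(\epsilon/2)\E[Y]$.

Group the passes into $R$ consecutive pairs, and suppose that all builds have $Z\ge z$. There are two cases for each pair.
\begin{itemize}
\item Its first pass contains a rebuild. Then the next occurrence of each $q\in Q$ is fresh and lies within the pair, so the pair adds at least $|Q|$ to $Y$.
\item Its first pass contains no rebuild. Then each blocked component causes a false positive in that pass: otherwise it would remain unchanged throughout the pass, and the query colliding in it would be asked. A query meets at most two components, so the pair adds at least $z/2$ to $X$.
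\end{itemize}
Since $z\le\epsilon|Q|$, we obtain $X+(\epsilon/2)Y\ge Rz/2$ with probability $1-o(1)$. Therefore
\[
2\,\E[X]\ \ge\ (1-o(1))\,Rz/2\ \ge\ (1-o(1))\,a\epsilon^2\sqrt R\,|Q|,
\]
which proves Theorem~\ref{thm:lower}.\qed

\appendix

\section{Building the Filter}
\label{sec:build}

We verify~\eqref{eq:build} by the usual cuckoo hashing argument. As in~\eqref{eq:count}, the expected number of trails of length $j$ is at most $2N\lambda^j$.

A component with more than one cycle contains either two cycles joined by a possibly empty path, or three internally disjoint paths with common ends. Either shape can be traversed as a trail whose two end slots are among its inner slots $v_1,\ldots,v_{j-1}$. So such a component exists with probability at most $\sum_j2N\lambda^j(j/N)^2=O(1/N)$.

Suppose there is no such component, and let $D$ be the length of the longest trail. Consider inserting an element $x$ whose slots $u,v$ are both occupied, and say that $x$ takes $u$. In the graph of the earlier elements, the moves are those of a fix starting at $u$. By Lemma~\ref{lem:fix} there are at most $2D$ of them, and they complete the insert unless they return to $u$.

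If they do return, the component of $u$ has a cycle. The component of $v$ is then a tree, since otherwise adding $x$ would give a component with more than one cycle. So $x$ moves to $v$, and at most $D$ further moves complete the insert. Thus no insert needs more than $3D+2$ steps, and
\[
\Pr[3D+2>L]\le2N(1+\delta)^{-(L-2)/3}=O(1/N).
\]

\end{document}
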